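\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tod}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\artanh}{artanh}

\title{Gaussian Fluctuations of the Ising Log-Partition Function for General Edge Probabilities and All Temperatures}
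\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhowal and Mukherjee recently proved a central limit theorem (CLT) for the Ising log-partition function on dense graphon random graphs at high temperature. We remove the restrictions on the temperature and the density, and we dispense with the graphon. For a fixed ferromagnetic coupling and any random graph with independent edges, the CLT holds if and only if the variance of the number of edges diverges. For edge probabilities bounded away from one, the same criterion holds under mean-field scaling, and it holds for every sequence of couplings if the largest and the average expected degree are comparable. For vanishing couplings on the mean-field scale, we show that the log-partition function is asymptotically linear in the edges, and we compute its variance and its distance from the annealed value. For dense graphons this gives explicit limits in the critical window and at low temperature. The proofs rest on a uniform continuity estimate for the energy, which we derive from the Lee--Yang theorem.
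\end{abstract}

\section{Introduction}

The Ising model is the basic model of binary variables that interact along the edges of a network. Write $e=ij$ for an unordered pair of distinct elements of $[N]$, and put $\sigma_e=\sigma_i\sigma_j$. On a graph with adjacency matrix $A$, the model with coupling $b=b_N>0$ gives $\sigma\in\{-1,1\}^N$ a probability proportional to $\exp(b\sum_eA_e\sigma_e)$. Its partition function and log-partition function are
\[
\cZ_N:=\E_\sigma\exp\Big(b\sum_eA_e\sigma_e\Big),\qquad F_N:=\log\cZ_N,
\]
where $\E_\sigma$ is the uniform average over $\{-1,1\}^N$. We study the fluctuations of $F_N$ when the graph is random.

Bhowal and Mukherjee \cite{BM} take $b=\beta/N$ and independent edges with probabilities $W(i/N,j/N)$, where $W:[0,1]^2\to[0,1]$ is a Riemann integrable graphon. They prove that $N(F_N-\log\E\cZ_N)$ is asymptotically normal if $\beta\|T_W\|_{\op}<1$, where $T_W$ is the integral operator with kernel $W$. Their proof compares $\cZ_N$ with a Gaussian integral, which diverges at the critical point. We show that asymptotic normality needs neither high temperature nor a limiting graphon.

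\begin{defn}
Let $p_e=p_{e,N}\in[0,1]$ be arbitrary, and let the $A_e\sim\operatorname{Bernoulli}(p_e)$ be independent. Put
\[
q_e:=p_e(1-p_e),\qquad V_N:=\sum_eq_e,\qquad \Delta_N:=\max_i\sum_{j\neq i}p_{ij}.
\]
Thus $V_N$ is the variance of the number of edges and $\Delta_N$ is the largest expected degree. We always assume $V_N>0$.
\end{defn}

\begin{theorem}\label{thm:main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\inf_Nb_N>0$;
\item[(b)] $\sup_{e,N}p_e<1$ and $b_N\Delta_N=O(1)$;
\item[(c)] $\sup_{e,N}p_e<1$ and $\Delta_N=O(N^{-1}\sum_ep_e)$, with $b_N>0$ arbitrary.
\end{enumerate}
Then
\[
\frac{F_N-\E F_N}{\sqrt{\Var F_N}}\tod\cN(0,1)\qquad\text{if and only if}\qquad V_N\to\infty.
\]
\end{theorem}

Condition (a) puts no restriction on the graph. It includes power-law random graphs and bond-diluted lattices, even at their critical points. Condition (b) includes the mean-field scaling $b=\beta/\Delta_N$ for every $\beta$, with no assumption on the geometry or the spectrum. Condition (c) includes bond percolation on any sequence of regular graphs, with a temperature that depends on $N$ in any way.

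For small couplings we can say more. For an array $\theta=(\theta_e)$ with entries in $[0,1)$, define
\[
Y(\theta):=\E_\sigma\prod_e(1+\theta_e\sigma_e),\qquad
\gamma_e(\theta):=\frac{\E_\sigma\,\sigma_e\prod_{e'\ne e}(1+\theta_{e'}\sigma_{e'})}{\E_\sigma\prod_{e'\ne e}(1+\theta_{e'}\sigma_{e'})}.
\]
So $\gamma_e(\theta)$ is the correlation between the endpoints of $e$ in the Ising model with couplings $\artanh\theta$, after $e$ is deleted. The \emph{mean-network model} is the deterministic model with $\bar\theta_e:=p_e\tanh b$. Put
\[
\bar\gamma_e:=\gamma_e(\bar\theta),\qquad \kappa_e:=\frac{b^2}2+b\bar\gamma_e,\qquad
\tau_N^2:=\sum_eq_e\kappa_e^2,\qquad s_N^2:=\sum_ep_e\kappa_e^2.
\]

\begin{theorem}\label{thm:linear}
Let $p_e\in[0,1]$ be arbitrary, and suppose that $b_N\to0$ and $b_N\Delta_N=O(1)$. Then
\begin{equation}\label{eq:linear}
\Var\Big(F_N-\sum_e\kappa_eA_e\Big)=o(s_N^2),\qquad
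\log\E\cZ_N-\E F_N=\frac{\tau_N^2}{2}+o(s_N^2).
\end{equation}
If also $\sum_ep_e\to\infty$, and $\varepsilon_N>0$ satisfies $s_N=O(\varepsilon_N)$ and $\tau_N/\varepsilon_N\to\tau$, then $(F_N-\E F_N)/\varepsilon_N\tod\cN(0,\tau^2)$.
\end{theorem}

If $\sup p_e<1$, then $s_N\asymp\tau_N$. In that case \eqref{eq:linear} gives $\Var F_N\sim\tau_N^2$, and shows that $\log\E\cZ_N$ can replace $\E F_N$ in the CLT exactly when $\tau_N\to0$. For graphons, $\tau_N$ can be evaluated in all three phases. The \emph{step kernel} of an $N\times N$ matrix $M$ is the function $(x,y)\mapsto M_{\lceil Nx\rceil,\lceil Ny\rceil}$.

\begin{corollary}\label{cor:graphon}
Suppose that the step kernels of $(p_{ij})$ converge in $L^2$ to a graphon $W$ with $\int W>0$, and that $Nb_N\to\beta\in(0,\infty)$. Let $\lambda_N$ be the largest eigenvalue of $(\bar\theta_{ij})$, and put
\[
v(H):=\frac{\beta^2}{2}\int_{[0,1]^2}W(x,y)\big(1-W(x,y)\big)H(x,y)^2\dd x\dd y.
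\]
\begin{enumerate}
\item[(i)] Let $\beta\|T_W\|_{\op}<1$, and let $U_\beta$ be the kernel of $T_W(I-\beta T_W)^{-1}$. Then
\[
N(F_N-\log\E\cZ_N)\tod\cN\big(0,v(\tfrac\beta2+H)\big),\qquad H:=\beta(U_\beta-W).
\]
\item[(ii)] Let $\sqrt N(\lambda_N-1)\to z\in\mathbb R$, and suppose that the top eigenvalue $1/\beta$ of $T_W$ is simple, with unit eigenfunction $\phi\ge0$. Let $\alpha_z$ be the second moment of the density proportional to $\exp(z\xi^2/2-\|\phi\|_4^4\xi^4/12)$. Then
\[
\sqrt N(F_N-\log\E\cZ_N)\tod\cN\big(0,v(H)\big),\qquad H(x,y):=\alpha_z\phi(x)\phi(y).
\]
\item[(iii)] Let $\beta\|T_W\|_{\op}>1$, and let $m_\beta$ be the largest solution of $m=\tanh(\beta T_Wm)$. Then
\[
F_N-\log\E\cZ_N\tod\cN\big(-\tfrac12v(H),v(H)\big),\qquad H(x,y):=m_\beta(x)m_\beta(y).
\]
\end{enumerate}
\end{corollary}

Part (i) recovers the main theorem of \cite{BM}, without Riemann integrability. If $W$ is Lipschitz, $p_{ij}=W(i/N,j/N)$ and $Nb=1/\|T_W\|_{\op}$, then the condition on $\lambda_N$ in (ii) holds with $z=0$.

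The closest earlier results concern Erd\H os--R\'enyi graphs and graphons. Kabluchko, L\"owe and Schubert \cite{KLS} treated Erd\H os--R\'enyi graphs with self-loops and diverging degree at high temperature. Mukherjee et al.\ \cite{MBCB} extended this to graphons, again at high temperature. For Erd\H os--R\'enyi graphs of bounded average degree, Coja-Oghlan et al.\ \cite{CO} found the limit laws away from criticality when the number of edges is fixed, and Prodromidis and Sly \cite{PS} treated the critical point. These two papers also describe non-Gaussian terms of order one that remain when the edge count is fixed or subtracted; we do not study those terms. On lattices, Chatterjee \cite{Ch} proved a CLT for the random field Ising model at every temperature.

A first-order transition is a natural obstacle to a CLT, because $F_N$ could then behave like the maximum of two Gaussian variables. On infinite transitive graphs, continuity of the Ising energy is known from the work of Raoufi \cite{Ra} and Hutchcroft \cite{Hu}, which uses random currents. We need an estimate that is uniform over finite graphs without symmetry, and that stays accurate when the correlations tend to zero. We obtain it by combining the Lee--Yang theorem with a differential inequality of the kind used by Aizenman, Barsky and Fern\'andez \cite{ABF}. To pass from the mean-network model to the random graph, we adapt the quadratic replica coupling of Guerra and Toninelli \cite{GT}.

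\subsection{Preliminaries}\label{sec:prelim}

A \emph{coupling matrix} is a symmetric nonnegative matrix with zero diagonal. For a coupling matrix $J$ and a field $h\in[0,\infty)^N$, let
\[
F(J,h):=\log\E_\sigma\exp\Big(\sum_eJ_e\sigma_e+h\cdot\sigma\Big).
\]
We write $\P_{J,h}$ for the Gibbs measure, $\la\cdot\ra_{J,h}$ for its expectation and $\la\cdot\,;\cdot\ra$ for its covariance. We omit $h$ when it is zero. Put $m_i=\la\sigma_i\ra$, $C_{ij}=\la\sigma_i\sigma_j\ra$ and $G=C-mm^\top$. The order $\le$ is entrywise, and $\preceq$ is the semidefinite order. We use four classical results.

\begin{enumerate}
\item \emph{Griffiths' inequalities} \cite{KS}. For a measure on $\{-1,1\}^n$ proportional to $\exp\sum_SK_S\sigma_S$, where $\sigma_S=\prod_{i\in S}\sigma_i$ and $K_S\ge0$, we have $\la\sigma_S\ra\ge0$ and $\la\sigma_S;\sigma_T\ra\ge0$. So correlations increase with $J$ and $h$. We use this without comment.

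\item \emph{The GHS inequality} \cite{GHS}: $\partial G_{ij}/\partial h_k\le0$. It gives
\begin{equation}\label{eq:ghs}
G(J,h)\le C(J),\qquad Gh\le m,\qquad \la\sigma_k;\sigma_i\sigma_j\ra\le G_{ki}m_j+G_{kj}m_i.
\end{equation}

\item \emph{Lebowitz' inequality} \cite{Le}. If $\sigma^\pm=(\sigma\pm\sigma')/\sqrt2$ for independent samples $\sigma,\sigma'$, then $\la\sigma_i^+\sigma_k^+\sigma_j^-\sigma_l^-\ra\le\la\sigma_i^+\sigma_k^+\ra\la\sigma_j^-\sigma_l^-\ra=(G+2mm^\top)_{ik}G_{jl}$. For symmetric $a,a'\ge0$, the identity $\sigma^\top a\sigma-\sigma'^\top a\sigma'=2(\sigma^+)^\top a\sigma^-$ therefore gives
\begin{equation}\label{eq:leb}
\la\sigma^\top a\sigma;\sigma^\top a'\sigma\ra\le2\tr(aGa'G)+4m^\top aGa'm.
\end{equation}
Two special cases are
\begin{equation}\label{eq:leb2}
\la\sigma_e;\sigma_{e'}\ra\le\sum_{i\in e,\,k\in e'}G_{ik},\qquad
\la(v\cdot\sigma)^4\ra_J\le3\la(v\cdot\sigma)^2\ra_J^2\quad(v\ge0).
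\end{equation}

\item \emph{The Lee--Yang theorem} \cite{LY,Ne}: $e^{F(J,rh)-F(J)}=\prod_k(1+r^2/y_k^2)$ for some $y_k>0$ with $\sum_k y_k^{-2}<\infty$. Hence $r\mapsto\partial_rF(J,rh)$ extends to a holomorphic function with nonnegative real part on $\{\operatorname{Re}r>0\}$. We call any function with such an extension a \emph{Lee--Yang function}.
\end{enumerate}

We also need the well-known mean-field bound
\begin{equation}\label{eq:mf}
m_i\le\tanh\big(h_i+(Jm)_i\big).
\end{equation}
To prove it, multiply the couplings at $i$ by $s\in[0,1]$. Since $\la\sigma_i;\sigma_i\sigma_j\ra=m_j-m_iC_{ij}\le m_j(1-m_i^2)$, the $s$-derivative of $\artanh m_i$ is at most $\sum_jJ_{ij}m_j$, which is largest at $s=1$.

For a function $\Phi$ of the graph, let $D_e\Phi=\Phi|_{A_e=1}-\Phi|_{A_e=0}$. The Bessel and Efron--Stein inequalities read
\begin{equation}\label{eq:es}
\sum_eq_e(\E D_e\Phi)^2\le\Var\Phi\le\sum_eq_e\E(D_e\Phi)^2.
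\end{equation}

Finally, the \emph{weak coupling setting} consists of a sequence $b\to0$ and coupling matrices $J\ne0$ with $J_e\le b$ and $d_i:=\sum_jJ_{ij}\le\Lambda$, where $\Lambda\ge1$ is fixed. In this setting we write
\[
\bar\theta_e:=\tanh J_e,\qquad \bar\gamma_e:=\gamma_e(\bar\theta),\qquad c_e:=C_e(J),\qquad Q:=\sum_eJ_e(b+c_e)^2.
\]
We also put $L:=J\sigma$, $\ell_i(J',h):=\la L_i^2\ra_{J',h}$ and $\ell_i:=\ell_i(J)$. The local field $L$ is always formed with $J$, whatever the measure. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\Lambda$ and on other fixed parameters. For every $\theta$,
\begin{equation}\label{eq:cavity}
C_e(\artanh\theta)=\frac{\theta_e+\gamma_e(\theta)}{1+\theta_e\gamma_e(\theta)},\qquad
\frac{\partial\log Y}{\partial\theta_e}=\frac{\gamma_e(\theta)}{1+\theta_e\gamma_e(\theta)}.
\end{equation}
In particular, $\bar\gamma_e\le c_e\le\bar\theta_e+\bar\gamma_e\le b+c_e$.

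\subsection{Sketch of Proof}

\begin{enumerate}
\item \textbf{Continuity of the energy.} A positive field bounds the derivative of the energy with respect to the couplings. Lemma~\ref{lem:cont} shows that a small field barely changes the energy.

\item \textbf{Martingale CLT.} If a typical edge has influence of order $b$, we insert a small field into the conditional variance of the edge-exposure martingale. It then concentrates (Proposition~\ref{prop:strong}).

\item \textbf{Stability of the mean-network model.} When $b\to0$, influences may be as small as $b^2$, and errors must be compared with $Q$. We build a field adapted to this scale from a mean-field equation (Proposition~\ref{prop:stab}).

\item \textbf{From two replicas to linearity.} Stability determines the free energy of two weakly coupled copies of the mean-network model (Proposition~\ref{prop:replica}). This forces the influences on the random graph to concentrate (Proposition~\ref{prop:self}), and \eqref{eq:es} then linearizes $F_N$.
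\end{enumerate}

\begin{remark}
The assumption $\sup p_e<1$ cannot be dropped from (b) or (c). Take $b=3/N$ and split the vertices into two halves with no edges between them. On the first half let $p_e=1/2$. On the second let $p_e=1$, except for one pair with $p_e=1/2$. The first half is subcritical and contributes a Gaussian term of order $1/N$. The second is a supercritical Curie--Weiss model, and its one random edge contributes an independent Bernoulli term of order $1/N$. So the CLT fails, although $V_N\asymp N^2$. When $\sup p_e<1$, the only case that Theorem~\ref{thm:main} leaves open is that in which, along a subsequence, $b_N\to0$, $b_N\Delta_N\to\infty$, and $\Delta_N$ is much larger than the average expected degree.
\end{remark}

\subsection{AI Declaration}
This paper, including its proofs, was written by an AI system.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:linear}}

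We deduce the theorems from two propositions, whose proofs use the results of Section~\ref{sec:ingredients}.

\begin{proposition}\label{prop:strong}
If $b_N$ is bounded, $V_N\to\infty$ and $\Var F_N\gtrsim b_N^2V_N$, then $(F_N-\E F_N)/\sqrt{\Var F_N}\tod\cN(0,1)$.
\end{proposition}

\begin{proof}
Let $h_i=b\sum_{j\ne i}q_{ij}$ and $F^r=F(bA,rh)$ for $r\in[0,1]$. The influence $D_eF^r$ is the integral of $\la\sigma_e\ra$ as the coupling on $e$ runs from $0$ to $b$. So it lies in $[\log\cosh b,b]$, and it increases with $r$ and with $A$.

Flipping $A_e$ reweights the Gibbs measure by $1+s\sigma_e$, where $s=\pm\tanh b$. This changes $m_k$ by $s\la\sigma_k;\sigma_e\ra/\la1+s\sigma_e\ra$. Similarly, for $e\ne e'$,
\[
D_eD_{e'}F^r=\left|\log\frac{\la(1+s\sigma_e)(1+s'\sigma_{e'})\ra}{\la1+s\sigma_e\ra\la1+s'\sigma_{e'}\ra}\right|\lesssim b^2\la\sigma_e;\sigma_{e'}\ra,
\]
because the numerator and the denominator are at least $(1-\tanh b)^2$ and differ by $ss'\la\sigma_e;\sigma_{e'}\ra$. By \eqref{eq:ghs} and \eqref{eq:leb2}, for every graph and every $e$,
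\begin{equation}\label{eq:second}
0\le\sum_{e'}q_{e'}D_{e'}(h\cdot m)\lesssim h^\top Gh,\qquad
0\le\sum_{e'}q_{e'}D_eD_{e'}F^r\lesssim b\sum_{i\in e}(Gh)_i\le\frac{2b}r.
\end{equation}

For $|t|\le1$, let $\E_t$ refer to the edge probabilities $p_e+tq_e\in[0,1]$. Then $\partial_t\E_t\Phi=\sum_eq_e\E_tD_e\Phi$. The function $f(t,r)=\E_tF^r/(bV_N)$ has $0\le f_r\le2$, and $f_r(t,\cdot)$ is an average of Lee--Yang functions. By \eqref{eq:second}, $f$ satisfies the other hypotheses of Lemma~\ref{lem:cont}. Hence
\begin{equation}\label{eq:influence}
\sum_eq_e\E(D_eF^r-D_eF^0)=bV_N\big(f_t(0,r)-f_t(0,0)\big)\le\omega(r)\,bV_N,
\end{equation}
where $\omega$ does not depend on $N$ and $\omega(r)\to0$ as $r\downarrow0$.

Order the pairs, and let $\cF_e$ be generated by $(A_{e'})_{e'<e}$. Then
\[
F_N-\E F_N=\sum_e(A_e-p_e)\E[D_eF^0\mid\cF_e]
\]
is a sum of martingale differences bounded by $b$. Its conditional variance is $\Gamma^0$, where $\Gamma^r:=\sum_eq_e\E[D_eF^r\mid\cF_e]^2$. By \eqref{eq:influence}, $\E|\Gamma^r-\Gamma^0|\le2\omega(r)b^2V_N$.

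Fix $e$, and put $X_{e'}=q_{e'}D_eD_{e'}F^r\ge0$ and $\hat X_{e'}=\E[X_{e'}\mid\cF_{e'}]$. Then $0\le D_e\Gamma^r\le2b\sum_{e'}\hat X_{e'}$. By \eqref{eq:second},
\[
\E\Big(\sum_{e'}\hat X_{e'}\Big)^2\le2\sum_{e'}\E\Big[\hat X_{e'}\sum_{e''\ge e'}X_{e''}\Big]\lesssim\frac{b^2}{r^2}.
\]
So \eqref{eq:es} gives $\Var\Gamma^r\lesssim b^4V_N/r^2$, and therefore
\[
\E|\Gamma^0-\E\Gamma^0|\lesssim b^2V_N\Big(\omega(r)+\frac1{r\sqrt{V_N}}\Big).
\]
Let $N\to\infty$ and then $r\downarrow0$. Since $\E\Gamma^0=\Var F_N\gtrsim b^2V_N$, we get $\Gamma^0/\Var F_N\to1$ in probability. Also $b=o(\sqrt{\Var F_N})$. The martingale CLT \cite[Chapter~3]{HH} completes the proof.
\end{proof}

\begin{proposition}\label{prop:self}
In the weak coupling setting, let $\theta_e\in[0,\tanh b]$ be independent, with means $\bar\theta_e$ and variances $v_e$. Then, uniformly over their laws,
\[
\sum_eJ_e\E\big(\gamma_e(\theta)-\bar\gamma_e\big)^2=o(Q),\qquad
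g:=\log Y(\bar\theta)-\E\log Y(\theta)=\frac12\sum_ev_e\bar\gamma_e^2+o(bQ).
\]
\end{proposition}

\begin{proof}
Put $R_e=\bar\theta_e+\gamma_e(\theta)$ and $\bar R_e=\bar\theta_e+\bar\gamma_e$. Then $v_e\le bJ_e$, $\sum_eJ_ev_e\le Q$ and $\sum_eJ_e\bar R_e^2\le Q$. Also $g\ge0$ by Jensen's inequality. Fix $K\ge1$.

\smallskip\noindent\emph{Step 1: second moments.}
Let $a_e=KbJ_e$, and put $\eta_e=\sigma_e\sigma'_e$ for two spin configurations $\sigma,\sigma'$. Expanding the product over the factors $1+a_e\eta_e$ and applying Griffiths' inequality gives
\[
Y(\theta)^2\prod_e\big(1+a_eC_e(\artanh\theta)^2\big)\le\E_{\sigma,\sigma'}\prod_e(1+\theta_e\sigma_e)(1+\theta_e\sigma'_e)(1+a_e\eta_e).
\]
The mean over $\theta_e$ of the $e$th factor on the right is $[(1+\bar\theta_e\sigma_e)(1+\bar\theta_e\sigma_e')+v_e\eta_e](1+a_e\eta_e)$. For large $N$, its coefficients as a polynomial in the spins are at most those of
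\[
(1+\bar\theta_e\sigma_e)(1+\bar\theta_e\sigma_e')(1+v_ea_e)\big(1+\tanh((K+2)bJ_e)\eta_e\big).
\]
Every monomial has a nonnegative average under $\E_{\sigma,\sigma'}$. So Jensen's inequality and Proposition~\ref{prop:replica} give
\[
\sum_e\E\log\big(1+a_eC_e(\artanh\theta)^2\big)\le2g+\sum_ev_ea_e+(K+2)b\sum_eJ_ec_e^2+o(bQ).
\]
By \eqref{eq:cavity} and the independence of $\theta_e$ and $\gamma_e(\theta)$, the left side is $(1+O(b))Kb\sum_eJ_e(v_e+\E R_e^2)$. Since $c_e\le\bar R_e$, we obtain
\begin{equation}\label{eq:upper}
\sum_eJ_e\E R_e^2\le\sum_eJ_e\bar R_e^2+\frac3K\Big(\frac gb+Q\Big)
\end{equation}
for all $N$ beyond a threshold that depends on $K$ but not on the laws.

\smallskip\noindent\emph{Step 2: a bound on $g$.}
Independently for each $e$, let $\theta^s_e$ equal $\theta_e$ with probability $s$ and $\bar\theta_e$ otherwise. Let $g(s)$ be the value of $g$ for $\theta^s$. Then $g(0)=0$, and a second-order Taylor expansion gives
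\begin{equation}\label{eq:gprime}
g'(s)=\sum_e\E\log\frac{1+\bar\theta_e\gamma_e(\theta^s)}{1+\theta_e\gamma_e(\theta^s)}=\Big(\frac12+O(b)\Big)\sum_ev_e\E\gamma_e(\theta^s)^2.
\end{equation}
Applying \eqref{eq:upper} to $\theta^s$ with $K=1$ gives $g'(s)\le3g(s)+4bQ$. By Gronwall's lemma, $g\le30bQ$.

\smallskip\noindent\emph{Step 3: first moments.}
Let $\theta_e^-=(1-Kb\bar R_e)\theta_e$ and $\bar\theta^-=\E\theta^-$. By \eqref{eq:cavity}, the monotonicity of $\gamma_e$, and Jensen's inequality,
\begin{align*}
Kb\sum_e\bar\theta_e\bar R_e\E\gamma_e(\theta)&\ge\E\log Y(\theta)-\E\log Y(\theta^-)\\
&\ge\log Y(\bar\theta)-\log Y(\bar\theta^-)-g
\ge(1-b)Kb\sum_e\bar\theta_e\bar R_e\gamma_e(\bar\theta^-)-g.
\end{align*}
By Corollary~\ref{cor:entropy}(iii) and Cauchy--Schwarz, replacing $\gamma_e(\bar\theta^-)$ by $\bar\gamma_e$ changes the last sum by $o(Q)$. Since $0\le J_e-\bar\theta_e\le b^2J_e$, we get
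\begin{equation}\label{eq:lower}
\sum_eJ_e\bar R_e(\bar R_e-\E R_e)\le30Q/K+o(Q).
\end{equation}
Now $(\gamma_e(\theta)-\bar\gamma_e)^2=R_e^2-\bar R_e^2+2\bar R_e(\bar R_e-R_e)$. So \eqref{eq:upper} and \eqref{eq:lower} bound the first sum in the statement by $153Q/K+o(Q)$. As $K$ is arbitrary, the first assertion follows. Applying it to $\theta^s$ and integrating \eqref{eq:gprime} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\theta_e=A_e\tanh b$ and $J_e=\artanh(p_e\tanh b)$. For large $N$ we have $bp_e/2\le J_e\le bp_e$. So we are in the weak coupling setting, with $\kappa_e\asymp b(b+c_e)$ and $s_N^2\asymp bQ$. Since $F_N=\sum_eA_e\log\cosh b+\log Y(\theta)$,
\[
D_eF_N=\log\cosh b+\log\big(1+\gamma_e(\theta)\tanh b\big)=\kappa_e+O\big(b\kappa_e+b|\gamma_e(\theta)-\bar\gamma_e|\big).
\]
The first part of \eqref{eq:linear} follows from \eqref{eq:es} and Proposition~\ref{prop:self}.

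For the second part we factorize over edges, as in \cite{BM}. Put $\chi=\cosh b-1$. Then $\E e^{bA_e\sigma_e}=(1+p_e\chi)(1+\theta'_e\sigma_e)$, where
\[
\theta_e'=\bar\theta_e\frac{1+\chi}{1+p_e\chi}=\bar\theta_e+\frac{q_eb^3}{2}\big(1+O(b^2)\big).
\]
Consequently,
\[
\log\E\cZ_N-\E F_N=\sum_e\big[\log(1+p_e\chi)-p_e\log(1+\chi)\big]+\log\frac{Y(\theta')}{Y(\bar\theta)}+g.
\]
We evaluate the three terms up to $o(bQ)$. The first is $\frac18b^4\sum_eq_e$. By \eqref{eq:cavity}, the second lies between $(1-b)\sum_e(\theta_e'-\bar\theta_e)\bar\gamma_e$ and $\sum_e(\theta_e'-\bar\theta_e)\gamma_e(\theta')$. So it is $\frac12b^3\sum_eq_e\bar\gamma_e$, by Corollary~\ref{cor:entropy}(iii) and Cauchy--Schwarz. The third is $\frac12b^2\sum_eq_e\bar\gamma_e^2$, by Proposition~\ref{prop:self}. These add up to $\tau_N^2/2$.

Finally, Lemma~\ref{lem:local}(i)--(ii) gives $\max_e(b+c_e)^2\lesssim b^2+Q$. Hence $\max_e\kappa_e^2/s_N^2\lesssim(\sum_ep_e)^{-1}+b$, which tends to zero if $\sum_ep_e\to\infty$. Lindeberg's theorem for $\sum_e\kappa_eA_e$ gives the last assertion.
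\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The most likely graph has probability $\prod_e\max(p_e,1-p_e)\ge e^{-4V_N}$, so $F_N$ has an atom of at least this mass. Therefore the CLT requires $V_N\to\infty$.

Conversely, let $V_N\to\infty$. By passing to subsequences, we may assume that $b$ and $b\Delta_N$ converge in $[0,\infty]$. Recall that $\log\cosh b\le D_eF_N\le b$.

If $b\to\infty$, then \eqref{eq:es} gives $\Var(F_N-b\sum_eA_e)\le V_N=o(b^2V_N)$, and the CLT follows from that for the edge count. If $b$ has a finite positive limit, then \eqref{eq:es} gives $\Var F_N\gtrsim V_N$, and Proposition~\ref{prop:strong} applies. If $b\to0$ and $b\Delta_N$ is bounded, then (b) or (c) holds, so $\tau_N\asymp s_N$ and Theorem~\ref{thm:linear} applies with $\varepsilon_N=\tau_N$.

In the remaining case, $b\to0$ and $b\Delta_N\to\infty$. Then (c) holds, and so $bV_N/N\to\infty$. The function $\Phi=b\sum_eA_e-F_N$ vanishes on the empty graph. It satisfies $\Phi\le N\log2$, $D_e\Phi\ge0$ and $D_eD_{e'}\Phi\le0$. Adding the edges one at a time shows that $\sum_eA_eD_e\Phi\le\Phi$. Taking expectations gives
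\[
\sum_eq_e(b-\E D_eF_N)\le\sum_ep_e\E D_e\Phi\le N\log2=o(bV_N).
\]
By \eqref{eq:es} and Cauchy--Schwarz, $\Var F_N\ge(1-o(1))b^2V_N$. So Proposition~\ref{prop:strong} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphon}]
Let $\varepsilon_N$ be $N^{-1}$, $N^{-1/2}$ and $1$ in the three cases. By Lemma~\ref{lem:graphon} and bounded convergence, $s_N=O(\varepsilon_N)$, and $\tau_N^2/\varepsilon_N^2$ tends to the stated variance. Now apply Theorem~\ref{thm:linear}. The shift $(\log\E\cZ_N-\E F_N)/\varepsilon_N$ tends to $0$ in (i) and (ii), and to $v(H)/2$ in (iii).
\end{proof}

\section{Main ingredients for the proofs}\label{sec:ingredients}

The first ingredient is a statement about functions of two variables. In its applications, $t$ perturbs the interaction and $r$ is the strength of a field. Subscripts denote partial derivatives.

\begin{lemma}\label{lem:cont}
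For each $K\ge1$ there is a function $\omega:(0,1]\to[0,\infty]$, with $\omega(s)\to0$ as $s\downarrow0$, such that the following holds. Let $f$ be smooth on $[-1,1]\times[0,1]$, let each $f_r(t,\cdot)$ be a Lee--Yang function, and suppose that
\[
0\le f_r\le K,\qquad0\le f_{tr}\le Kf_{rr},\qquad0\le rf_{tt}\le K.
\]
Then $f_t$ is nondecreasing in both variables, and $f_t(s,s)-f_t(-s,0)\le\omega(s)$.
\end{lemma}

\begin{proof}
Both $f_t$ and $M:=f_r$ are nondecreasing in each variable. Since $M_t\le KM_r$,
\begin{equation}\label{eq:cone}
M(0,r-K|t|)\le M(t,r)\le M(0,r+K|t|)
\end{equation}
whenever $K|t|\le r\le1-K|t|$.

Fix $\rho\in(0,1/K)$. There is $\delta=\delta(\rho,K)>0$ with the following property: a Lee--Yang function that is within $\delta$ of a constant $M_0\in[0,K]$ on $[2,3]$ is within $\rho^2$ of $M_0$ on $[\rho^2,1]$. Otherwise, take counterexamples $g_n$ with $\delta=1/n$ whose constants converge. The functions $1/(1+g_n)$ are bounded on the right half-plane. By Montel's theorem a subsequence converges locally uniformly. Its limit is a nonzero constant on $[2,3]$, and hence everywhere. This is a contradiction.

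Let $n=\lceil K/\delta\rceil$. Since $0\le M\le K$, some $\epsilon\in\{4^{-1},\dots,4^{-n}\}$ has $M(0,4\epsilon)-M(0,\epsilon)\le\delta$. Put $M_0=M(0,\epsilon)$. For $|t|\le\rho\epsilon$, \eqref{eq:cone} gives $|M(t,r)-M_0|\le\delta$ on $[2\epsilon,3\epsilon]$. The property above, applied to $r\mapsto M(t,\epsilon r)$, gives $|M(t,r)-M_0|\le\rho^2$ on $[\rho^2\epsilon,\epsilon]$. Integrating in $r$, we find
\[
|f(t,\epsilon)-f(t,0)-M_0\epsilon|\le2K\rho^2\epsilon\qquad(|t|\le\rho\epsilon).
\]
Let $s_0=\rho\epsilon/2$. Convexity in $t$ and the bound $f_{tt}(\cdot,\epsilon)\le K/\epsilon$ give
\begin{align*}
f_t(-s_0,0)&\ge\frac{f(-s_0,0)-f(-2s_0,0)}{s_0}\ge\frac{f(-s_0,\epsilon)-f(-2s_0,\epsilon)}{s_0}-8K\rho\\
&\ge f_t(-2s_0,\epsilon)-8K\rho\ge f_t(s_0,\epsilon)-10K\rho.
\end{align*}
By monotonicity, $f_t(s,s)-f_t(-s,0)\le10K\rho$ for all $s\le\rho4^{-n}/2$. This threshold does not depend on $f$, and $\rho$ is arbitrary.
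\end{proof}

For the rest of this section we work in the weak coupling setting, with $N$ large.

\begin{proposition}\label{prop:stab}
Let $w\in(0,\frac12]^N$, and put $a_{ij}=J_{ij}\sqrt{w_iw_j}$ and $S=Q+\sum_id_iw_i^2$. Then
\[
\sum_i\ell_i(J+a)^2\lesssim S,\qquad
\sum_ea_e\big(C_e(J+ta)-C_e(J-ta)\big)\le\omega(t)S\quad(0<t\le1).
\]
The constant and the function $\omega$ depend only on $\Lambda$, and $\omega(t)\to0$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
We also write $w$ for the diagonal matrix with entries $w_i$. Note that $J$ has norm at most $\Lambda$ on every $\ell^p$ space.

\smallskip\noindent\emph{Step 1: choice of the field.}
For $\zeta\ge0$, let $\mu$ be the largest solution in $[0,1]^N$ of
\begin{equation}\label{eq:fixed}
\mu=\tanh\big((J+2a+w)\mu+\zeta\mathbf 1\big).
\end{equation}
The right side is monotone in $\mu$, so this solution exists and dominates every subsolution.

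First take $\zeta=0$. Since $2a\le J$ and $w_i\le\frac12$, we have $\mu\le4J\mu$, and so $\mu_i^2\le16d_i\sum_jJ_{ij}\mu_j^2$. By Cauchy--Schwarz,
\[
\mu^\top(a+w)\mu\le(\Lambda+1)\sum_iw_i\mu_i^2\lesssim S^{1/2}\|\mu\|_4^2.
\]
Next use $x\artanh x\ge x^2+x^4/3$, Lemma~\ref{lem:local}(i),(iii), and the bound $e^{2\ell_i}-1\lesssim\ell_i$, which holds because $\ell_i\le\Lambda^2$. These give
\[
\|\mu\|_2^2+\tfrac13\|\mu\|_4^4\le\mu^\top(J+2a+w)\mu\le\|\mu\|_2^2+O\big(S^{1/2}\|\mu\|_4^2\big).
\]
Therefore
\begin{equation}\label{eq:cost}
\|\mu\|_4^4+\mu^\top(a+w)\mu\lesssim S.
\end{equation}
As $\zeta\downarrow0$, the largest solutions decrease to the one for $\zeta=0$. Since $S>0$, we can fix $\zeta>0$ so small that \eqref{eq:cost} still holds, with twice the constant. Now every $\mu_i$ is positive. Define $h:=(a+w)\mu$.

By \eqref{eq:mf}, the entrywise maximum of $\mu$ and $m(J+a,h)$ is a subsolution of \eqref{eq:fixed}. So $m(J+a,h)\le\mu$. From now on, $m$ and $G$ refer to $(J+ta,rh)$ with $|t|\le1$ and $0<r\le1$. Then $am\le h$, and \eqref{eq:ghs} gives $rG(a+w)\mu=rGh\le m\le\mu$. Since $\mu>0$, the nonnegative matrices $Ga$ and $Gw$ have spectral radius at most $1/r$. We conclude that
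\begin{equation}\label{eq:schur}
GaG\preceq G/r,\qquad G\preceq w^{-1}/r,\qquad Gam\le m/r.
\end{equation}

\smallskip\noindent\emph{Step 2: the first assertion.}
Take $r=1$, and let $v$ be the $i$th row of $J$. By \eqref{eq:leb} and \eqref{eq:schur},
\[
\partial_t\ell_i(J+ta,h)\le v^\top GaGv+2(v\cdot m)\,v^\top Gam\le v^\top Gv+2(v\cdot m)^2\le2\ell_i(J+ta,h).
\]
Together with $G(J,h)\le C(J)$, this gives
\[
\ell_i(J+a)\le\ell_i(J+a,h)\le e^2\ell_i(J,h)\le e^2\big(\ell_i+(J\mu)_i^2\big).
\]
Square and sum over $i$. The first assertion follows from Lemma~\ref{lem:local}(i) and \eqref{eq:cost}.

\smallskip\noindent\emph{Step 3: the second assertion.}
We check the hypotheses of Lemma~\ref{lem:cont} for $f(t,r)=F(J+ta,rh)/S$. Each $f_r(t,\cdot)$ is a Lee--Yang function. By \eqref{eq:cost}, $0\le Sf_r\le h\cdot\mu\lesssim S$. By \eqref{eq:ghs}, $0\le Sf_{tr}\le h^\top Gam\le h^\top Gh=Sf_{rr}$. By \eqref{eq:leb} and \eqref{eq:schur},
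\[
0\le rSf_{tt}\le\tr(aGaw^{-1})+\mu^\top a\mu=\sum_{i,j}(J^2)_{ij}\sqrt{w_iw_j}\,G_{ij}+O(S).
\]
Put $\hat w_i=w_i+b+\ell_i(J+a)$. Step 2 and the bound $b^2\sum_id_i\le2Q$ give $\sum_id_i\hat w_i^2\lesssim S$. For $i\ne j$, Lemma~\ref{lem:local}(ii) gives $G_{ij}\le C_{ij}(J+a)\le4\sqrt{\hat w_i\hat w_j}$. Also $(J^2)_{ii}\le bd_i$. So the double sum is at most
\[
b\sum_id_iw_i+4\sum_k(J\hat w)_k^2\le(1+4\Lambda)\sum_id_i\hat w_i^2\lesssim S.
\]
Thus Lemma~\ref{lem:cont} applies with $K$ depending only on $\Lambda$. It gives $f_t(t,0)-f_t(-t,0)\le\omega(t)$, which is the second assertion.
\end{proof}

\begin{corollary}\label{cor:entropy}
Fix $K\ge1$. Put $u_i=b+\ell_i((1+Kb)J)$ and $u_{ij}=\sqrt{u_iu_j}$. The following hold uniformly over coupling matrices $J'$ with $|J'-J|\le KbJ$.
\begin{enumerate}
\item[(i)] $\sum_eJ_eu_e^2\lesssim Q$, and $C_e(J')\le4u_e$ for all $e$.
\item[(ii)] $\sum_eJ_e(C_e(J')-c_e)^2\lesssim\omega(\sqrt b)\,Q+b^{-1/2}\KL(\P_{J'}\|\P_J)$, where $\KL$ is relative entropy.
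\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] If $|\theta_e'-\bar\theta_e|\le Kb(b+c_e)\bar\theta_e$ for all $e$, then $\sum_eJ_e(\gamma_e(\theta')-\bar\gamma_e)^2=o(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:stab} with $w\equiv Kb$ gives $\sum_id_iu_i^2\lesssim Q$. With Lemma~\ref{lem:local}(ii), this proves (i).

For (ii), apply the proposition with $w_i=u_i/(4\Lambda^2)\le\frac12$, for which $S\lesssim Q$. Let $a_e'=a_e\operatorname{sign}(C_e(J')-c_e)$ and $t=\sqrt b$. The Gibbs variational principle and the convexity of $F$ give
\[
t\sum_ea_e'C_e(J')-\KL(\P_{J'}\|\P_J)\le F(J+ta')-F(J)\le t\sum_ea'_eC_e(J+ta').
\]
Both $C_e(J+ta')$ and $c_e$ lie between $C_e(J-ta)$ and $C_e(J+ta)$. Hence
\[
\sum_ea_e|C_e(J')-c_e|\le\omega(t)S+t^{-1}\KL(\P_{J'}\|\P_J).
\]
This proves (ii), because $J_e|C_e(J')-c_e|\le4J_eu_e=16\Lambda^2a_e$.

For (iii), let $J'=\artanh\theta'$. Then $|J_e'-J_e|\le2Kb(b+c_e)J_e\le4KbJ_e$, so (i) and (ii) apply with $4K$ in place of $K$. Bounding the relative entropy by its symmetrization, we get
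\[
\KL(\P_{J'}\|\P_J)\le\sum_e(J_e'-J_e)(C_e(J')-c_e)\lesssim b\sum_eJ_eu_e^2\lesssim bQ.
\]
By \eqref{eq:cavity}, $\gamma_e(\theta')-\bar\gamma_e=C_e(J')-c_e+O(bu_e)$. So (iii) follows from (i) and (ii).
\end{proof}

\begin{proposition}\label{prop:replica}
Fix $K\ge1$. Let $\la\cdot\ra$ be the expectation over independent $\sigma,\sigma'\sim\P_J$, and let $\eta_e=\sigma_e\sigma_e'$. Then
\[
\log\Big\la\prod_e\big(1+\tanh(KbJ_e)\eta_e\big)\Big\ra=Kb\sum_eJ_ec_e^2+o(bQ).
\]
\end{proposition}

\begin{proof}
For $0\le\epsilon\le Kb$, let $\Xi(\epsilon)=\log\la\exp(\epsilon\sum_eJ_e\eta_e)\ra$. Let $\nu$ be the measure with density $\exp(\epsilon\sum_eJ_e\eta_e-\Xi(\epsilon))$ with respect to $\P_J\otimes\P_J$. Under $\nu$, the law of $\sigma$ given $\sigma'$ is $\P_{J'}$, where $J'_e=J_e(1+\epsilon\sigma_e')$. Put $\hat c_e=C_e(J')$, which is a function of $\sigma'$. By Lemma~\ref{lem:twosite}, uniformly in $e$ and $\epsilon$,
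\begin{equation}\label{eq:twosite}
\big|\nu(\eta_e)-c_e^2-\epsilon J_e\big|\lesssim u_e\|\hat c_e-c_e\|_{L^2(\nu)}+\sqrt b\,u_e^2.
\end{equation}
Since $b,c_e,\hat c_e\le4u_e$, this first gives $|\nu(\eta_e)|\lesssim u_e^2$. Also $\Xi\ge0$ by Jensen's inequality. The chain rule for relative entropy now yields
\[
\nu\big[\KL(\P_{J'}\|\P_J)\big]\le\KL(\nu\|\P_J\otimes\P_J)=\epsilon\sum_eJ_e\nu(\eta_e)-\Xi(\epsilon)\lesssim bQ.
\]
Averaging Corollary~\ref{cor:entropy}(ii) over $\sigma'$ gives $\sum_eJ_e\|\hat c_e-c_e\|_{L^2(\nu)}^2=o(Q)$. We return to \eqref{eq:twosite} and apply Cauchy--Schwarz to get, uniformly in $\epsilon$,
\[
\Xi'(\epsilon)=\sum_eJ_e\nu(\eta_e)=\sum_eJ_ec_e^2+\epsilon\sum_eJ_e^2+o(Q).
\]
Integrate over $[0,Kb]$, and subtract $\sum_e\log\cosh(KbJ_e)=\frac12K^2b^2\sum_eJ_e^2+o(bQ)$.
\end{proof}

\appendix

\section{Some local-field estimates}

Both lemmas in this section are stated in the weak coupling setting.

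\begin{lemma}\label{lem:local}
The following assertions hold.
\begin{enumerate}
\item[(i)] $\sum_i\ell_i^2\lesssim Q$.
\item[(ii)] If $J'\le2J$ is a coupling matrix and $i\ne j$, then $C_{ij}(J')\le4\sqrt{(b+\ell_i(J'))(b+\ell_j(J'))}$.
\item[(iii)] $\mu^\top J\mu\le\sum_ie^{2\ell_i}\mu_i^2$ for every $\mu\in[0,\infty)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|L_i|\le\Lambda$, we have $\ell_i\lesssim\la L_i\tanh L_i\ra=\la\sigma_iL_i\ra=\sum_jJ_{ij}c_{ij}$. By Cauchy--Schwarz, $\ell_i^2\lesssim\sum_jJ_{ij}c_{ij}^2$.

(ii) By \eqref{eq:cavity}, deleting $ij$ lowers $C_{ij}(J')$ by at most $2b$. After the deletion, $\sigma_i$ and $\sigma_j$ are conditionally independent given the other spins. Their correlation is then $\la\tanh X_i\tanh X_j\ra$, where $X_i,X_j$ are their local fields in the new model. Griffiths' inequality gives $\la X_i^2\ra\le4\ell_i(J')$. So $C_{ij}(J')\le2b+4\sqrt{\ell_i(J')\ell_j(J')}$, which implies the claim.

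(iii) Let $\xi_i=\sigma_ie^{-\sigma_iL_i}$. Flipping $\sigma_i$ shows that $\la\xi_i^2\ra=1$. For $i\ne j$, let $B=\sigma_iL_i+\sigma_jL_j-J_{ij}\sigma_i\sigma_j$ be the part of the Hamiltonian that involves $i$ or $j$. Summing over $\sigma_i$ and $\sigma_j$ gives $\la\xi_i\xi_j\ra=-\sinh(J_{ij})\la e^{-B}\ra$. Since $\la\sigma_iL_i\ra=\la L_i\tanh L_i\ra\le\ell_i$, Jensen's inequality gives $\la e^{-B}\ra\ge e^{-\ell_i-\ell_j}$. Hence
\[
0\le\Big\la\Big(\sum_ie^{\ell_i}\mu_i\xi_i\Big)^2\Big\ra\le\sum_ie^{2\ell_i}\mu_i^2-\mu^\top J\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twosite}
The estimate \eqref{eq:twosite} holds.
\end{lemma}

\begin{proof}
All norms refer to $\nu$. Fix $e=ij$, write $\eta_k=\sigma_k\sigma_k'$, and recall that $u_i,u_j\ge b$. Let $X_i=\sum_{k\notin e}J_{ik}\sigma_k$. Define $X_i'$ and $X_i''$ in the same way from $\sigma'$ and $\eta$, and do likewise at $j$. Condition on $\sigma'$ and expand the fourth power of $X_i$ or $X_i''$. By Griffiths' inequality and \eqref{eq:leb2}, its conditional mean is at most $\la L_i^4\ra_{(1+Kb)J}\le3u_i^2$. By the symmetry between the replicas,
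\begin{equation}\label{eq:L4}
\|X_k\|_4+\|X_k'\|_4+\|X_k''\|_4\lesssim\sqrt{u_k}\qquad(k\in e).
\end{equation}
Put $T=\tanh X_i\tanh X_j$ and $\psi=\bar\theta_e+T$, and define $T',\psi'$ from $\sigma'$. Then $\|\psi\|_2=\|\psi'\|_2\lesssim u_e$.

Condition on the spins outside $e$ in both replicas. The remaining four spins have the law
\[
\pi\propto\prod_{k\in e}\exp(X_k\sigma_k+X_k'\sigma_k'+\epsilon X_k''\eta_k)
\]
reweighted by $(1+\bar\theta_e\sigma_e)(1+\bar\theta_e\sigma_e')(1+\tanh(\epsilon J_e)\eta_e)$. So the conditional mean of $\eta_e$ is
\[
(1+O(b))\big[\pi(\eta_e)+\bar\theta_e\pi(\sigma_e)+\bar\theta_e\pi(\sigma_e')+\bar\theta_e^2+\epsilon J_e+O(b^3)\big].
\]
The two sites are independent under $\pi$. The means $\pi(\sigma_k)$, $\pi(\sigma_k')$ and $\pi(\eta_k)$ are within $\epsilon|X_k''|$ of $\tanh X_k$, $\tanh X_k'$ and $\tanh X_k\tanh X_k'$, respectively. By \eqref{eq:L4} and H\"older's inequality,
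\begin{gather*}
\|\pi(\sigma_e)-T\|_1+\|\pi(\sigma'_e)-T'\|_1\lesssim bu_e,\\
\|\pi(\eta_e)-TT'\|_1\lesssim bu_e\big(\sqrt{u_i}+\sqrt{u_j}+b\big)\lesssim\sqrt b\,u_e^2.
\end{gather*}
It follows that
\begin{equation}\label{eq:psipsi}
\nu(\eta_e)=\nu(\psi\psi')+\epsilon J_e+O(\sqrt b\,u_e^2).
\end{equation}

Next, condition on everything except $\sigma_i$ and $\sigma_j$. The conditional mean of $\sigma_e$ is $(\tilde\theta+\tilde T)/(1+\tilde\theta\tilde T)$, where
\[
\tilde\theta=\tanh(J_e+\epsilon J_e\sigma_e'),\qquad\tilde T=\prod_{k\in e}\tanh(X_k+\epsilon\sigma_k'X_k'').
\]
By \eqref{eq:L4}, this mean is within $O(bu_e)$ of $\psi$ in $L^2$. Since $\psi'$ is a function of $\sigma'$ and $\hat c_e=\nu(\sigma_e\mid\sigma')$, we get
\[
\nu(\psi\psi')=\nu(\hat c_e\psi')+O(bu_e^2),\qquad\nu(\psi')=\nu(\psi)=\nu(\hat c_e)+O(bu_e).
\]
Replacing $\hat c_e$ by $c_e$ in both identities gives $\nu(\psi\psi')=c_e^2+O(u_e\|\hat c_e-c_e\|_2+bu_e^2)$. Together with \eqref{eq:psipsi}, this proves the lemma.
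\end{proof}

\section{Mean-network correlations for graphons}

The next lemma involves only $\bar\theta$. It therefore also evaluates the coefficients $\kappa_e$ for sparse graphon models with diverging degrees. Its critical case follows the Stein's method approach of \cite{CS,DM}.

\begin{lemma}\label{lem:graphon}
Suppose that the step kernels of $N\bar\theta$ are uniformly bounded and converge to $\beta W$ in $L^2$. In the three cases of Corollary~\ref{cor:graphon}, let $\varepsilon_N$ be $N^{-1}$, $N^{-1/2}$ and $1$. Then the step kernels of $\bar\gamma/\varepsilon_N$ are uniformly bounded, and they converge in measure on $\{W>0\}$ to the kernel $H$ given there.
\end{lemma}

\begin{proof}
Let $J=\artanh\bar\theta$, and choose $\Lambda$ with $J_e\le\Lambda/N$. The top eigenvalue of $J$ is $\lambda=\lambda_N+O(N^{-2})$, and $\lambda\to\beta\|T_W\|_{\op}$. By \eqref{eq:cavity}, $\bar\gamma_e=(c_e-\bar\theta_e)(1+O(1/N))$. So it is enough to study $C=C(J)$.

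\smallskip\noindent\emph{Bounds for cases (i) and (ii).}
Apply the constant field $h=1/(N\sqrt{\varepsilon_N})$. By \eqref{eq:mf},
\[
(1-\lambda)\|m\|_2^2+\tfrac13\|m\|_4^4\le h\|m\|_1.
\]
H\"older's inequality gives $\|m\|_2\lesssim1$ in case (i) and $\|m\|_4\lesssim1$ in case (ii). In both cases $\|m\|_1\lesssim1/h$. By \eqref{eq:ghs}, $\sum_{i,j}C_{ij}\le\|m\|_1^2+\|m\|_1/h\lesssim N^2\varepsilon_N$.

Now return to zero field. We obtain $\la L_i^2\ra\lesssim\varepsilon_N$, and $\la L_i^4\ra\lesssim\varepsilon_N^2$ by \eqref{eq:leb2}. Lemma~\ref{lem:local}(ii), with $\Lambda/N$ in the role of $b$, gives $c_e\lesssim\varepsilon_N$. Let $E=C-JC-I$. Its diagonal entries are $O(\varepsilon_N)$, and $E_{ij}=\la(\tanh L_i-L_i)\sigma_j\ra=O(\varepsilon_N^{3/2})$ for $i\ne j$. Thus, in Frobenius norm,
\begin{equation}\label{eq:SD}
(I-J)(C-I)=J+E,\qquad\|E\|_F\lesssim N\varepsilon_N^{3/2}.
\end{equation}

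\smallskip\noindent\emph{Case (i).}
By \eqref{eq:SD}, $\|C-I-(I-J)^{-1}J\|_F\to0$. So the step kernel of $N(C-I)$ converges in $L^2$ to $\beta U_\beta$, and that of $N\bar\gamma$ converges to $\beta(U_\beta-W)$.

\smallskip\noindent\emph{Case (ii).}
Let $v\ge0$ be the unit top eigenvector of $J$. Since $Jv=\lambda v$, we have $v_i\lesssim N^{-1/2}$. The top eigenvalue of the compact operator $T_W$ is simple. Hence the step function of $\sqrt Nv$ tends to $\phi$ in $L^2$, and the other eigenvalues of $J$ stay below a constant less than $1$. Put $\Pi=I-vv^\top$ and $\xi=N^{-1/4}v\cdot\sigma$. The bound on $\sum_{i,j}C_{ij}$ and \eqref{eq:leb2} give $\la\xi^4\ra\lesssim1$. By \eqref{eq:SD}, $\|\Pi(C-I)\|_F\lesssim N^{1/4}$, so
\[
\big\|C-I-\sqrt N\la\xi^2\ra vv^\top\big\|_F\lesssim N^{1/4}.
\]
It remains to show that $\la\xi^2\ra\to\alpha_z$.

Write $L=\lambda N^{1/4}\xi v+J\Pi\sigma$. The second term satisfies $\la\|J\Pi\sigma\|_2^2\ra\le\|J\|_F^2\|\Pi C\Pi\|_{\op}\lesssim N^{1/4}$. By Cauchy--Schwarz and the fourth moment bounds,
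\[
N^{1/4}\sum_iv_i\big\la\big|L_i^3-(\lambda N^{1/4}\xi v_i)^3\big|\big\ra\lesssim N^{-1/8}.
\]
Since $\tanh x=x-x^3/3+O(x^4)$ and $N\sum_iv_i^4\to\|\phi\|_4^4$, it follows that
\[
N^{1/4}\sum_iv_i(\sigma_i-\tanh L_i)=-z\xi+\tfrac13\|\phi\|_4^4\xi^3+o(1)\qquad\text{in }L^1(\P_J).
\]
Let $\varphi$ be smooth with compact support. The variable $\sigma_i-\tanh L_i$ has mean zero given the other spins. So a Taylor expansion in $\sigma_i$ gives
\[
\la(\sigma_i-\tanh L_i)\varphi(\xi)\ra=N^{-1/4}v_i\la(1-\sigma_i\tanh L_i)\varphi'(\xi)\ra+O(N^{-1/2}v_i^2).
\]
Multiplying by $N^{1/4}v_i$ and summing, we find
\[
\big\la\big(\tfrac13\|\phi\|_4^4\xi^3-z\xi\big)\varphi(\xi)\big\ra=\la\varphi'(\xi)\ra+o(1).
\]
Every subsequential limit law of $\xi$ satisfies this identity exactly, and so has the density stated in the corollary. The bound on $\la\xi^4\ra$ then gives $\la\xi^2\ra\to\alpha_z$.

\smallskip\noindent\emph{Case (iii).}
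Let $h=\Lambda\mathbf 1$ and $f(t,r)=F((1+t)J,rh)/N$. Then $f_r\le\Lambda$. By \eqref{eq:ghs} and \eqref{eq:leb2}, both $f_{tr}$ and $f_{tt}$ lie between $0$ and $f_{rr}$, and $f_{rr}\le\Lambda/r$. Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:removefield}
\frac1N\sum_eJ_e\big|C_e(J,rh)-c_e\big|\le\omega(r).
\end{equation}

Fix $r>0$. In the field $rh$ we have $\sum_{i,j}G_{ij}=O(N)$, by \eqref{eq:ghs}. So the step kernel of $G$ tends to $0$ in $L^1$, and $\la L_i;L_i\ra=O(1/N)$. Since $m_i=\la\tanh(L_i+r\Lambda)\ra$, the step function of $m$ satisfies $\|m-\Psi(m)\|_{L^2}\to0$, where $\Psi(g)=\tanh(\beta T_Wg+r\Lambda)$. The map $\Psi$ is monotone and Lipschitz on $L^2$. So for each $n$ we have $\|m-\Psi^n(m)\|_{L^2}\to0$ and $\Psi^n(0)\le\Psi^n(m)\le\Psi^n(1)$.

As $n\to\infty$, these two bounds converge to fixed points $0<g_-\le g_+$ of $\Psi$. Since $\artanh(x)/x$ increases on $(0,1)$ and $T_W$ is symmetric,
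\[
0\le\int(g_-\artanh g_+-g_+\artanh g_-)=r\Lambda\int(g_--g_+).
\]
Hence $g_-=g_+=:m^r$, and the step kernel of $C(J,rh)$ converges in $L^1$ to $m^r(x)m^r(y)$. As $r\downarrow0$, $m^r$ decreases to a solution of $m=\tanh(\beta T_Wm)$ that dominates all others, that is, to $m_\beta$. Together with \eqref{eq:removefield}, this completes the proof.
\end{proof}

\end{document}
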